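\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[top=29mm,bottom=29mm,left=30mm,right=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\Var{\mathrm{Var}}
\def\la{\lambda}
\def\de{\delta}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ind}[1]{1_{\{#1\}}}

\begin{document}

\title[A short proof of restricted hypercontractivity]
{A short proof of restricted hypercontractivity on the Poisson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Key-words}: hypercontractivity, Poisson processes, monotone
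functionals, infinite divisibility, tensorization.
\emph{MS Classification}: 60E15; 60G55; 60H07}

\begin{abstract}
Nourdin, Peccati and Yang proved that the Ornstein-Uhlenbeck semigroup of a
Poisson random measure is hypercontractive on non-negative, non-increasing
functionals. We give an elementary proof, which uses no entropy inequality and
never differentiates the semigroup. Infinite divisibility reduces the theorem
to an inequality in one real variable, and the latter follows from two
applications of Bernoulli's inequality. The argument also raises the exponent
from $1+(p-1)e^{t}$ to its optimal value $1+(p-1)e^{2t}$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of the {\it restricted hypercontractivity}
theorem of Nourdin, Peccati and Yang \cite[Th.~1.4]{NPY}, for an arbitrary
$\sigma$-finite intensity. That theorem is a tool for improving on the
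Poincar\'e inequality on configuration spaces; see \cite{BO} for recent
applications to superconcentration in stochastic geometry. Our argument is
modelled on a classical Gaussian one, which we describe first. Throughout, we
write $\norm{F}_p=\EE[|F|^p]^{1/p}$ and $\NN_0=\{0,1,2,\dots\}$.

\subsection{The Gaussian estimate}

Nelson's theorem \cite{Nelson} says that the Ornstein-Uhlenbeck semigroup of a
Gaussian measure is a contraction from $L^p$ to $L^q$, where $p>1$ and
$q=1+(p-1)e^{2t}$. One route to it, due to Gross \cite{Gross}, is to prove a
logarithmic Sobolev inequality and then differentiate a norm along the
semigroup. Another, due to Bonami \cite{Bonami} and Beckner \cite{Beckner}, is
to prove an inequality on two points, tensorize it by Minkowski's inequality,
and apply the central limit theorem. The proof in \cite{NPY} follows the first
route. We follow the second, with the law of small numbers in place of the
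central limit theorem.

\subsection{Known inequalities for Poisson measures}

Let $\eta$ be a Poisson random measure on a measurable space
$(\mathbb X,\mathcal X)$, with $\sigma$-finite intensity $\la$, and let
$\{P_t\}$ be its Ornstein-Uhlenbeck semigroup (see Section \ref{s:prelim}). For
a functional $F=f(\eta)$, set $D_xF=f(\eta+\de_x)-f(\eta)$. We call $F$
{\it non-increasing} if $D_xF\le 0$ almost everywhere with respect to
$\PP\otimes\la$. This holds in particular when $D_xF\le0$ for every $x$.

The semigroup $\{P_t\}$ is not hypercontractive \cite{Surgailis,BL}, but the
following substitute is available.

\begin{fact}[{\cite[Th.~1.4]{NPY}}]\label{f:NPY}
If $F\ge0$ and $D_xF\le0$ for every $x\in\mathbb X$, then
$\norm{P_tF}_{1+(p-1)e^t}\le\norm{F}_p$ for all $p>1$ and $t\ge0$.
\end{fact}

The authors of \cite{NPY} credit an earlier version of this result to
S.~Bachmann. Their proof, the only one we know of, starts from Wu's modified
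logarithmic Sobolev inequality \cite{W}. A pathwise estimate and a truncation
turn it into an entropy bound for powers of non-increasing functionals. Gross's
differentiation argument is then carried out with the generator of $\{P_t\}$
and its carr\'e du champ. None of these ingredients is used below.

\subsection{Main results}

We prove the following statement. It contains Fact \ref{f:NPY}, since
$r\mapsto\norm{\cdot}_r$ is non-decreasing.

\begin{theorem}[Restricted hypercontractivity]\label{t:main}
Let $\eta$ be a Poisson random measure with $\sigma$-finite intensity on an
arbitrary measurable space, and let $F\ge0$ be a non-increasing functional of
$\eta$. Then, for all $p>1$ and $t\ge0$,
\begin{equation}\label{e:main}
\norm{P_tF}_{1+(p-1)e^{2t}}\le\norm{F}_p .
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] Here is the idea. Let $C(a)$ be the best constant in \eqref{e:main}
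for a single Poisson variable with mean $a$. Splitting this variable into $n$
independent pieces gives $C(a)\le C(a/n)^n$. A non-increasing function is
largest at $0$, so for small $a$ the event of having two or more points costs
only $O(a^2)$, {\it uniformly in the function}. A first-order computation then
gives $C(a)\le1+O(a^2)$, and therefore $C(a)\le 1$ for every $a$.

\item[(b)] The tensorization step (Lemma \ref{l:tensor}) is the argument of
\cite{Bonami,Beckner}, and we only have to check that it respects monotonicity.
Combining tensorization with Poisson approximation or infinite divisibility is
also a known device: see \cite{BL,Chafai} for entropy inequalities and
\cite{RB} for concentration bounds. What we add is the uniform small-intensity
estimate in Lemma \ref{l:one}, together with Lemma \ref{l:scalar}.
\end{itemize}
\end{remark}

The larger exponent sharpens the main application in \cite{NPY}. Write
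$D^2_{x,y}=D_xD_y$.

\begin{corollary}[Talagrand's $L^1$-$L^2$ bound]\label{c:tal}
Let $F$, and $D_xF$ for $\la$-a.e.\ $x$, be square-integrable. Assume that,
almost everywhere, either {\rm(i)} $D_xF\ge0$ and $D^2_{x,y}F\le0$, or
{\rm(ii)} $D_xF\le0$ and $D^2_{x,y}F\ge0$. Then
\begin{equation}\label{e:tal}
\Var(F)\le\int\frac{\norm{D_xF}_2^2}
{1+\frac12\log(\norm{D_xF}_2/\norm{D_xF}_1)}\,\la(dx),
\end{equation}
where the integrand is read as $0$ when $\norm{D_xF}_2=0$.
\end{corollary}

Equality holds for $F=\eta(B)$ with $\la(B)<\infty$. The bound \eqref{e:tal}
implies that of \cite[Th.~1.6]{NPY} with prefactor $2$, which is the one used
in the examples there. (The prefactor $1/2$ printed in the arXiv version is
ruled out by $F=\eta(B)$.) A related estimate, with the denominator of
\eqref{e:tal} and prefactor $2$, appears in \cite{BO}.

\subsection{An example}\label{ss:example}

Let $\la(B)=a\in(0,\infty)$, $u\in(0,1)$ and $\rho=e^{-t}$. The functional
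$F=(1-u)^{\eta(B)}$ is non-increasing, and \eqref{e:mehler} below gives
$P_tF=(1-\rho u)^{\eta(B)}e^{-(1-\rho)au}$. Hence, for $r>1$,
\begin{equation}\label{e:example}
\log\frac{\norm{P_tF}_r}{\norm{F}_p}
=a\left[\frac{(1-\rho u)^r-1}{r}-(1-\rho)u-\frac{(1-u)^p-1}{p}\right].
\end{equation}
As $u\downarrow0$, the bracket equals
$\frac12[(r-1)\rho^2-(p-1)]u^2+O(u^3)$. The exponent in \eqref{e:main}
therefore cannot be increased. Our proof shows that, conversely, the sign of
this bracket is all that has to be checked.

\section{Poisson measures: definitions and basic facts}\label{s:prelim}

Our reference is \cite{LP}. We view $\eta$ as a random element of the space
$\mathbf N$ of countable sums of $\NN_0$-valued measures on $\mathbb X$,
endowed with the $\sigma$-field generated by the maps $\mu\mapsto\mu(B)$,
$B\in\mathcal X$. The counts $\eta(B)$ are Poisson with mean $\la(B)$, and are
independent over disjoint sets. A {\it functional} is a random variable
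$F=f(\eta)$ with $f:\mathbf N\to\RR$ measurable. {\it Mecke's formula}
\cite[Th.~4.1]{LP} states that, for measurable
$h:\mathbf N\times\mathbb X\to[0,\infty]$,
\begin{equation}\label{e:mecke}
\EE\int h(\eta,x)\,\eta(dx)=\int\EE[h(\eta+\de_x,x)]\,\la(dx).
\end{equation}
In particular, up to a $\PP\otimes\la$-null set, $D_xF$ does not depend on the
choice of $f$.

We may assume that $\eta$ is a countable sum of Dirac masses
\cite[Cor.~3.7]{LP}. Put $\rho=e^{-t}$. Let $\eta_\rho$ be obtained by keeping
each point of $\eta$ independently with probability $\rho$, and let $\eta'$ be
a Poisson measure with intensity $(1-\rho)\la$, independent of
$(\eta,\eta_\rho)$. For $F$ non-negative or integrable, one defines
\begin{equation}\label{e:mehler}
P_tF=\EE[f(\eta_\rho+\eta')\,|\,\eta].
\end{equation}
Since $\eta_\rho+\eta'$ has the same law as $\eta$, the operator $P_t$ is a
contraction of $L^1$.

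One further fact is needed, for Corollary \ref{c:tal} only. The Fock space
representation and the action of $P_t$ on the chaos expansion (see
\cite[Ch.~18]{LP} and \cite{L}) give, for every square-integrable functional
$G$ and every $t\ge0$,
\begin{equation}\label{e:fock}
\norm{P_tG}_2^2=\sum_{n\ge0}\frac{e^{-2nt}}{n!}\,c_n(G),\qquad
c_n(G):=\int\big(\EE[D_{x_1}\cdots D_{x_n}G]\big)^2\,d\la^n,
\end{equation}
with $c_0(G)=(\EE G)^2$.

\section{Proofs}

\subsection{Estimates for Poisson variables}

Fix $p>1$ and $t\ge0$, and set
\[
\rho=e^{-t}\in(0,1],\qquad q=1+(p-1)\rho^{-2}\ge p .
\]
We first determine the sign of the bracket in \eqref{e:example} for $r=q$.

\begin{lemma}\label{l:scalar}
For every $u\in[0,1]$,
\[
\varphi(u):=\frac{(1-\rho u)^q-1}{q}-(1-\rho)u
\ \le\ \frac{(1-u)^p-1}{p}=:\psi(u).
\]
\end{lemma}

\begin{proof}
Bernoulli's inequality says that $y^\rho\le1-\rho+\rho y$ for $y\ge0$. Using it
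with $y=1-u$, and then with $y=(1-\rho u)^{q-1}$, we get
\[
-\psi'(u)=(1-u)^{\rho^2(q-1)}\le(1-\rho u)^{\rho(q-1)}
\le1-\rho+\rho(1-\rho u)^{q-1}=-\varphi'(u).
\]
Since $\varphi(0)=\psi(0)=0$, the claim follows.
\end{proof}

Let $\pi_a$ be the Poisson law with mean $a$. For $a>0$ and bounded
$g:\NN_0\to\RR_+$, put
\[
T_ag(k)=\EE[g(Y_k+Z)],\qquad k\in\NN_0,
\]
where $Y_k\sim\mathrm{Bin}(k,\rho)$ and $Z\sim\pi_{(1-\rho)a}$ are independent.
Let $C(a)$ be the smallest constant such that
\[
\norm{T_ag}_{L^q(\pi_a)}\le C(a)\norm{g}_{L^p(\pi_a)}
\quad\mbox{for all non-increasing } g:\NN_0\to\RR_+ .
\]
It is finite, because $T_ag\le g(0)\le e^{a/p}\norm{g}_{L^p(\pi_a)}$.

\begin{lemma}\label{l:tensor}
Let $a_1,\dots,a_d>0$, and let $g:\NN_0^d\to\RR_+$ be non-increasing in each
variable. Then, with norms taken under
$\pi_{a_1}\otimes\cdots\otimes\pi_{a_d}$,
\[
\norm{(T_{a_1}\otimes\cdots\otimes T_{a_d})g}_q
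\le C(a_1)\cdots C(a_d)\norm{g}_p .
\]
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being the definition. Write $g=g(j,k)$
with $j\in\NN_0^{d-1}$ and $k\in\NN_0$. Let
$S=T_{a_1}\otimes\cdots\otimes T_{a_{d-1}}$ act on $j$, let $T=T_{a_d}$ act on
$k$, and put $K=C(a_1)\cdots C(a_{d-1})$. For fixed $k$, the function
$j\mapsto Tg(j,k)$ is an average of non-increasing functions, so the induction
hypothesis applies to it. Therefore
\[
\norm{STg}_q
\le K\,\big\|\norm{Tg}_{L^p(j)}\big\|_{L^q(k)}
\le K\,\big\|\norm{Tg}_{L^q(k)}\big\|_{L^p(j)}
\le K\,C(a_d)\norm{g}_p,
\]
where the middle step is Minkowski's integral inequality, valid since $q\ge p$.
\end{proof}

\begin{lemma}\label{l:one}
For every $a>0$, one has $C(a)\le1$.
\end{lemma}

\begin{proof}
We first let $a\downarrow0$. All implied constants depend only on $p$ and $t$.
Take a non-increasing $g\ge0$, not identically zero, and normalize it so that
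$g(0)=1$. Write $g(1)=1-u$, with $u\in[0,1]$. Both $g$ and $T_ag$ take values
in $[0,1]$, and
\[
\int h\,d\pi_b=(1-b)h(0)+bh(1)+O(b^2),
\quad\mbox{uniformly in } h:\NN_0\to[0,1].
\]
In particular $T_ag(0)=1-(1-\rho)au+O(a^2)$. Also,
$T_ag(1)\le\EE[g(Y_1)]=1-\rho u$ by monotonicity. Thus, under $\pi_a$,
\begin{align*}
\norm{g}_p^p&=1-a+a(1-u)^p+O(a^2)=1+pa\,\psi(u)+O(a^2),\\
\norm{T_ag}_q^q&\le1-a-q(1-\rho)au+a(1-\rho u)^q+O(a^2)
=1+qa\,\varphi(u)+O(a^2).
\end{align*}
Taking roots and using Lemma \ref{l:scalar}, we find
\[
\frac{\norm{T_ag}_q}{\norm{g}_p}
\le\frac{1+a\varphi(u)+O(a^2)}{1+a\psi(u)+O(a^2)}\le1+O(a^2),
\]
uniformly in $g$. That is, $C(a)\le1+O(a^2)$.

Now fix any $a>0$, and let $s(k)=k_1+\dots+k_n$ for $k\in\NN_0^n$. Independent
Poisson variables add up to a Poisson variable, and likewise for binomial
variables with the same $\rho$. Hence $s$ maps $\pi_{a/n}^{\otimes n}$ to
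$\pi_a$, and $T_{a/n}^{\otimes n}(g\circ s)=(T_ag)\circ s$. Lemma
\ref{l:tensor}, applied to $g\circ s$ for each non-increasing $g\ge 0$, yields
\[
C(a)\le C(a/n)^n\le\big(1+O(a^2/n^2)\big)^n\longrightarrow1
\quad\mbox{as } n\to\infty. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

We may assume that $F=f(\eta)$ with $f\ge0$, and that $\norm{F}_p<\infty$. Let
$B_1,\dots,B_d$ be disjoint sets with $a_i=\la(B_i)\in(0,\infty)$. Put
$N=(\eta(B_1),\dots,\eta(B_d))$ and $g(k)=\EE[F\,|\,N=k]$. If $e_i$ is the
$i$-th unit vector, then \eqref{e:mecke} and the monotonicity of $F$ give
\[
(k_i+1)\,\EE[F\ind{N=k+e_i}]
=\int_{B_i}\EE[f(\eta+\de_x)\ind{N=k}]\,\la(dx)
\le a_i\,\EE[F\ind{N=k}].
\]
Dividing by $(k_i+1)\PP(N=k+e_i)=a_i\PP(N=k)$, we see that $g(k+e_i)\le g(k)$.
Moreover, $P_t[g(N)]=(T_{a_1}\otimes\cdots\otimes T_{a_d})g(N)$ by
\eqref{e:mehler}. Lemmas \ref{l:tensor} and \ref{l:one}, followed by Jensen's
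inequality, now show that
\begin{equation}\label{e:finite}
\norm{P_t\,\EE[F\,|\,N]}_q\le\norm{\EE[F\,|\,N]}_p\le\norm{F}_p .
\end{equation}

By the definition of the $\sigma$-field on $\mathbf N$, the variable $F$ is a
measurable function of countably many counts $\eta(A_1),\eta(A_2),\dots$, and
by $\sigma$-finiteness we can take $\la(A_j)<\infty$. The sets $A_1,\dots,A_m$
cut their union into finitely many disjoint cells. Let $N_m$ be the vector of
counts of the cells of positive measure. Up to null sets, $\sigma(N_m)$
increases with $m$ and makes $\eta(A_1),\dots,\eta(A_m)$ measurable. By
martingale convergence, $F_m:=\EE[F\,|\,N_m]\to F$ in $L^1$. Thus
$P_tF_m\to P_tF$ in $L^1$, and almost surely along a subsequence. Fatou's lemma
and \eqref{e:finite} give $\norm{P_tF}_q\le\norm{F}_p$. \qed

\subsection{Proof of Corollary \ref{c:tal}}

We use the interpolation argument of \cite{CEL}, as in \cite{NPY}. Since
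$\int c_n(D_xF)\la(dx)=c_{n+1}(F)$, formula \eqref{e:fock} and Tonelli's
theorem yield
\begin{equation}\label{e:var}
\Var(F)=\sum_{n\ge0}\frac{c_{n+1}(F)}{(n+1)!}
=\int\la(dx)\int_0^\infty2e^{-2t}\norm{P_tD_xF}_2^2\,dt .
\end{equation}
For $\la$-a.e.\ $x$, the functional $G=|D_xF|$ is non-increasing and
$|P_tD_xF|=P_tG$. Suppose that $\norm{G}_2>0$, and put
$\ell=\log(\norm{G}_2/\norm{G}_1)\ge0$ and $v=e^{-2t}$. Theorem \ref{t:main}
with $p=1+v$, followed by H\"older's inequality, gives
\[
\norm{P_tG}_2^2\le\norm{G}_{1+v}^2
\le\norm{G}_2^2\,e^{-2\ell(1-v)/(1+v)}\le\norm{G}_2^2\,e^{-\ell(1-v)}.
\]
The inner integral in \eqref{e:var} is therefore at most
$\norm{G}_2^2\int_0^1e^{-\ell(1-v)}dv$. The last integral equals $1$ if
$\ell=0$. If $\ell>0$, it equals $(1-e^{-\ell})/\ell$, which is at most
$1/(1+\ell/2)$ because $\tanh(\ell/2)\le\ell/2$. This proves \eqref{e:tal}.
\qed

\end{document}
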